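\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\text{pr}}
\newcommand{\C}{\mathcal C}

\title{Tight closed-form bounds for measures of benefit under noncompliance and informative drop-out, for ordinal outcomes with any number of levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized trial does not identify how many patients a treatment helps or harms, and noncompliance and drop-out weaken the evidence further. Under noncompliance, tight symbolic bounds on the probability of benefit, the probability of no harm and the relative treatment effect have been found by computer, for up to seven outcome levels and complete follow-up. We give one formula for two-armed trials that holds for every number $K$ of levels and allows defiers and arbitrary informative drop-out. It covers all positively weighted sums of the probabilities of benefit and of no harm, and so determines tight bounds on every measure that increases with both. Companion formulas treat drop-out without defiers, a cap on defiers under complete follow-up, and more than two treatments. For the relative treatment effect the formula takes $O(K)$ operations, whereas the shortest list of linear terms has length of order $K^32^K$.

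\medskip\noindent
defiers; drop-out; noncompliance; ordinal outcome; relative treatment effect; symbolic bounds
\end{abstract}

\section{Introduction}

Differences between ordinal categories have no natural size, but it always makes sense to ask whether a patient does better with treatment than without. The probabilities of benefit and of no harm summarize this comparison. The relative treatment effect sets the proportion helped against the proportion harmed. All three depend on the joint law of the potential outcomes, so in general they can only be bounded.

For trials with perfect compliance, Lu et al.\ (2018) give tight bounds on the two probabilities, and Lu et al.\ (2020) on the relative treatment effect. Huang et al.\ (2017) allow support restrictions, and Mandel and Rodan (2026) study dependence assumptions. Gabriel et al.\ (2024) treat all three estimands under unmeasured confounding and under noncompliance. Without an instrument their bounds hold for every $K$. With a binary instrument they apply the linear programming method of Balke and Pearl (1997) and Sachs et al.\ (2023) to each $K\le7$ separately, and they leave informative drop-out open.

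Other work on instruments addresses related questions. Russell (2021), Song et al.\ (2024) and Duarte et al.\ (2024) reduce bounds on functionals of the joint law to numerical optimization. Kamat (2018) gives explicit bounds for a binary outcome and shows that excluding defiers can narrow them. Kitagawa (2021) characterizes the marginal laws of general outcomes. Boushehrian et al.\ (2026) list the terms of the tight bounds on the average treatment effect for every $K$ and show that there are exponentially many. Gabriel et al.\ (2023) allow noncompliance and nonignorable missingness for the risk difference with a binary outcome.

We solve the problem of Gabriel et al.\ (2024) for every $K$, with and without defiers, and with drop-out included. To our knowledge, no formula for general $K$ was available for the relative treatment effect with defiers, even under complete follow-up. That bound cannot be obtained by adding the bounds for the two probabilities, since these need not be attained together. We therefore bound all weighted sums of the two at once.

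\section{Preliminaries}

Let $Z\in\{0,1\}$ be the assignment, $X\in\{0,1\}$ the treatment taken, and $Y\in\{0,\dots,n\}$ the outcome, where $n=K-1\ge1$ and larger is better. Let $O=1$ if $Y$ is recorded. We observe $Z$, $X$, $O$ and, when $O=1$, $Y$. We assume that $X=X(Z)$, $O=O(Z)$, $Y=Y(X)$, $0<\pr(Z=1)<1$, and that $Z$ is independent of the response type
\[
\{X(0),X(1),O(0),O(1),Y(0),Y(1)\}.
\]
The law of the response type is otherwise unrestricted. Thus drop-out may depend on assignment, treatment, outcome and unmeasured confounders. With complete follow-up, $O\equiv1$, this is the noncompliance model of Gabriel et al.\ (2024). A defier has $X(0)=1$ and $X(1)=0$.

A law of the response type is \emph{compatible} if it satisfies the assumptions in force and reproduces the observed law. We assume that one exists. A bound is \emph{tight} if it is valid and some compatible law attains it. Compatible laws form a convex set, so for the linear estimands below all intermediate values are attained too.

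The estimands are
\[
\psi=\pr\{Y(1)\ge Y(0)\},\qquad \theta=\pr\{Y(1)>Y(0)\},\qquad \phi=\theta+\psi-1 .
\]
For integers $0\le t\le m$ with $m\ge1$, let $g(i,j)$ equal $0$, $t$ or $m$ according as $i<j$, $i=j$ or $i>j$. Define the expected loss
\[
L_{t,m}=E[g\{Y(0),Y(1)\}]=m-t\theta-(m-t)\psi .
\]
Then $\psi=1-L_{0,1}$, $\theta=1-L_{1,1}$ and $\phi=1-L_{1,2}$. Replacing $Y$ by $n-Y$ turns $L_{m-t,m}$ into $t\theta+(m-t)\psi$ and preserves all our assumptions. It therefore suffices to find the least value of each $L_{t,m}$.

For a vector $f$ indexed by the levels, write $|f|=\sum_if(i)$ and $f(\ge q)=\sum_{i\ge q}f(i)$, and similarly for other inequalities. Put $x_+=\max(x,0)$. Let $p_{xy\cdot z}=\pr(X=x,Y=y,O=1\mid Z=z)$ and
\[
a_z(i)=p_{0i\cdot z},\qquad b_z(j)=p_{1j\cdot z},\qquad w_z=1-|a_z|-|b_z| ,
\]
so that $w_z$ is the drop-out probability in arm $z$.

\subsection{Previous bounds}

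Suppose that compliance and follow-up are perfect, and let $D(q)=a_0(\ge q)-b_1(>q)$. The upper bounds of Lu et al.\ (2018, 2020) can be written, with $k$ and $l$ ranging over the levels, as
\[
\psi\le1-\max_kD(k+\tfrac12),\qquad \theta\le1-\max_kD(k),\qquad \phi\le1-\max_{k<l}\{D(k)+D(l)\}.
\]
Under confounding without an instrument, Gabriel et al.\ (2024, Theorems 1--3) show that $\psi\le1$, and that $\theta$ and $\phi$ are at most $1-\pr(X=0,Y=n)-\pr(X=1,Y=0)$. With an instrument and $K=3$, their bounds on $\psi$ and $\theta$ have 10 or 19 terms on each side, and those on $\phi$ have 36. We use the numbering of the arXiv version of that paper.

\section{Novel bounds}

A \emph{cut} is a number $q\in\{0,\frac12,1,\dots,n\}$. A multiset of cuts is \emph{admissible} if it has at most $m$ elements and contains each integer at most $t$ times. For $z=0,1$ define
\[
r_z=(a_z-a_{1-z})_+,\qquad s_z=(b_{1-z}-b_z)_+,
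\]
\[
A_z(q)=r_z(\ge q)-b_{1-z}(>q),\qquad B_z(q)=s_z(\le q)-a_z(<q),
\]
\[
\alpha=\min\{a_0(n),a_1(n)\},\qquad \beta=\min\{b_0(0),b_1(0)\}.
\]
Index $z=0$ refers to compliers and $z=1$ to defiers. With complete follow-up, both $A_z(q)$ and $B_z(q)$ are lower bounds on the probability of belonging to that group and having $Y(1)\le q\le Y(0)$. They combine the thresholds of Lu et al.\ (2018) with the envelopes of the two arms used by Kitagawa (2021).

A \emph{selection} $\sigma$ consists of two admissible multisets $\C_0$ and $\C_1$, with each element labelled $A$ or $B$. An element $q$ of $\C_z$ has value $A_z(q)$ or $B_z(q)$ according to its label. Let $S(\sigma)$ be the sum of all the values, and let $P$ and $Q$ be the total numbers of labels $A$ and $B$. Within $\C_z$, let $P'_z$ count the $A$-cuts smaller than $n$, and let $Q'_z$ count the $B$-cuts larger than $0$. Put
\begin{equation}\label{V}
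V(\sigma)=S(\sigma)+\alpha\min(P,t)+\beta\min(Q,t)-w_1\max(P'_0,Q'_1)-w_0\max(P'_1,Q'_0).
\end{equation}
Let $\Lambda_{t,m}=\max_\sigma V(\sigma)$, and let $\bar\Lambda_{t,m}$ be the same quantity computed with $Y$ replaced by $n-Y$.

\begin{theorem}\label{main}
For every $K\ge2$, the least value of $L_{t,m}$ over compatible laws is $\Lambda_{t,m}$. Hence the tight bounds on $t\theta+(m-t)\psi$ are
\[
\bar\Lambda_{m-t,m}\le t\theta+(m-t)\psi\le m-\Lambda_{t,m}.
\]
\end{theorem}

All proofs are in the supplementary material. With perfect compliance and follow-up, $A_0=B_0=D$ and $A_1=B_1=0$, which gives the bounds of Lu et al.\ (2018, 2020). With complete follow-up and two identical arms, $\Lambda_{t,m}=t(\alpha+\beta)$, which gives Theorems 1--3 of Gabriel et al.\ (2024).

\subsection{Bounds for $\psi$ and $\theta$}

Let $A^*_z$ be the maximum of $0$ and the values of $A_z$ at half-integer cuts, and define $B^*_z$ likewise.

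\begin{result}\label{psitheta}
The tight bounds are $\bar\Lambda_{1,1}\le\psi\le1-\Lambda_{0,1}$ and $\bar\Lambda_{0,1}\le\theta\le1-\Lambda_{1,1}$, where
\[
\Lambda_{0,1}=\max\left\{\begin{array}{l}
0,\quad A^*_0+B^*_1-w_1,\quad A^*_1+B^*_0-w_0,\\
A^*_0+A^*_1-w_0-w_1,\quad B^*_0+B^*_1-w_0-w_1
\end{array}\right\},
\]
\[
\Lambda_{1,1}=\max_{k,l\in\{0,\dots,n\}}\max\left\{\begin{array}{l}
A_0(k)+B_1(l)+\alpha+\beta-w_1\,1(k<n\text{ or }l>0),\\
A_1(k)+B_0(l)+\alpha+\beta-w_0\,1(k<n\text{ or }l>0),\\
A_0(k)+A_1(l)+\alpha-w_1\,1(k<n)-w_0\,1(l<n),\\
B_0(k)+B_1(l)+\beta-w_0\,1(k>0)-w_1\,1(l>0)
\end{array}\right\}.
\]
\end{result}

\subsection{Bounds for $\phi$}

With $k$ and $l$ ranging over the levels, let
\begin{gather*}
T_z(0)=\max_{k<l}\{B_z(k)+B_z(l)\},\qquad T_z(1)=\max_{k<l}\{B_z(k)+A_z(l)\},\\
T_z(2)=\max_{k<l}\{A_z(k)+A_z(l)\}.
\end{gather*}

\begin{result}\label{phi}
The tight bounds are $\bar\Lambda_{1,2}-1\le\phi\le1-\Lambda_{1,2}$. Here $\Lambda_{1,2}$ is the maximum of \eqref{V} over selections in which each $\C_z$ consists of two distinct levels, and it can be evaluated in $O(K)$ operations. With complete follow-up,
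\[
\Lambda_{1,2}=\max_{u,v\in\{0,1,2\}}\{T_0(u)+T_1(v)+\alpha\,1(u+v>0)+\beta\,1(u+v<4)\}.
\]
\end{result}

These nine expressions replace the computer-generated lists for every $K$. The next theorem shows that the lists cannot be made short. It is the analogue for $\phi$ of the exponential lower bound of Boushehrian et al.\ (2026).

\begin{theorem}\label{count}
Assume complete follow-up. Let $N_K$ be the least number of affine functions of the observed probabilities whose minimum equals the tight upper bound on $\phi$ at every observed law that the model allows. For $K\ge6$,
\[
\binom{K-3}{3}2^{K-4}\le N_K=O(K^32^K).
\]
\end{theorem}

\subsection{Bounds for other measures of benefit}

\begin{result}\label{joint}
Some compatible law has $\theta\ge x$ and $\psi\ge y$ if and only if
\[
tx+(m-t)y\le m-\Lambda_{t,m}\qquad\text{for all integers }0\le t\le m,\ 1\le m\le4K+2 .
\]
\end{result}

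Reversing the outcome gives the corresponding statement for $\theta\le x$ and $\psi\le y$. These two finite systems determine tight bounds on any measure that is nondecreasing in $\theta$ and $\psi$, such as the ratio $\theta/(1-\psi)$ of those helped to those harmed.

\subsection{Bounds under restrictions on defiers}

Following Richardson and Robins (2010) and Noack (2021), we use the proportion of defiers as a sensitivity parameter. Suppose that follow-up is complete and that this proportion is at most $\delta$. Put $\delta_1=\delta$, $\delta_0=\delta+|b_1|-|b_0|$ and
\[
C_z(q)=r_z(\ge q)+s_z(\le q)-\delta_z .
\]

\begin{theorem}\label{cap}
Assume complete follow-up and a proportion of defiers at most $\delta$. The least value of $L_{t,m}$ is the maximum of \eqref{V} over selections that may also use a third label $C$. This label has value $C_z(q)$ and is counted in both $P$ and $Q$.
\end{theorem}

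Taking $\delta=1$ gives the unrestricted model, and $\delta=0$ gives the model without defiers. For example, $\delta=0$ gives
\[
\phi\le1-a_1(n)-b_0(0)-\max_{k<l}\{C_0(k)+C_0(l)\},
\]
which for $K=3$ is the upper bound in Result 5 of Gabriel et al.\ (2024).

When there are no defiers we can also allow drop-out. Let $\gamma=\pr(X=1\mid Z=1)-\pr(X=1\mid Z=0)$ and $\rho=1-|a_1|-|b_0|$, and define
\[
\Delta(0)=s_0(0),\qquad \Delta(n)=r_0(n),\qquad \Delta(q)=r_0(\ge q)+s_0(\le q)-\rho\quad(0<q<n).
\]

\begin{theorem}\label{nodef}
With arbitrary drop-out and no defiers, the least value of $L_{t,m}$ is
\[
\max\left\{\begin{array}{l}
t\{a_1(n)+b_0(0)\}+\max_{\C}\sum_{q\in\C}\Delta(q),\\[2pt]
t\{\max_za_z(n)+\max_zb_z(0)\}-(2t-m)_+\gamma
\end{array}\right\},
\]
where $\C$ ranges over the admissible multisets.
\end{theorem}

\subsection{Bounds with more than two treatments}

Suppose that $X$ takes finitely many further values $x\ge2$, with potential outcomes $Y(x)$, and that the estimands still compare treatments $1$ and $0$. Keep the definition $w_z=1-|a_z|-|b_z|$, which now includes those who take another treatment.

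\begin{theorem}\label{multi}
With arbitrary drop-out and no restriction on $\{X(0),X(1)\}$, the least value of $L_{t,m}$ for $t\in\{0,1\}$ is $\max(\Lambda_{t,m},t\Gamma)$, where
\[
\Gamma=a_0(n)+a_1(n)+b_0(0)+b_1(0)-1+\max_{x\ge2}\sum_y\max_zp_{xy\cdot z}.
\]
\end{theorem}

This covers both bounds on each of $\psi$, $\theta$ and $\phi$.

\section{Numerical Example}

Take $K=4$ and, in percentages,
\[
a_0=(5,20,35,25),\quad b_0=(4,5,3,3),\quad a_1=(4,4,4,3),\quad b_1=(10,35,30,10).
\]
At the four levels, $A_0=(-5,29,43,22)$ and $B_0=(6,31,38,10)$. Also $\alpha=3$, $\beta=4$, and $A_1,B_1\le0$ with $B_1(0)=A_1(3)=0$. Hence $\Lambda_{1,2}=31+43+3+4=81$ percent and $\phi\le0.19$. Adding the separate bounds on $\theta$ and $\psi$ gives only $\phi\le0.37$. Theorem \ref{cap} gives
\[
\phi\le0.12+\min(\delta,0.03)+\min(\delta,0.04).
\]
Table \ref{tab} also shows the bounds when a tenth of every cell drops out and the analyst does not know the mechanism. Without a restriction on defiers, drop-out moves the optimal complier cuts for $\phi$ from $\{1,2\}$ to $\{2,3\}$.

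\begin{table}[ht]
\centering
\begin{tabular}{llccc}
Follow-up & Defiers & $\psi$ & $\theta$ & $\phi$\\ \hline
complete & unrestricted & 0.870 & 0.500 & 0.190\\
complete & none & 0.810 & 0.470 & 0.120\\
90\% & unrestricted & 0.983 & 0.650 & 0.452\\
90\% & none & 0.929 & 0.623 & 0.408\\ \hline
\end{tabular}
\caption{Tight upper bounds in the example.}\label{tab}
\end{table}

\section{Discussion}

The formulas exist because, with two arms, the bounding problem is a transportation problem. Its dual solutions can be dominated by step functions with at most $m$ steps inside the scale, whatever the value of $K$. This reduction is specific to two arms. With more arms our bounds are valid for each pair, but we do not claim that the best of them is tight.

Three other cases are not covered. We do not describe the parts of the joint identified set of $(\theta,\psi)$ that concern non-monotone measures, such as the probability of a tie. We do not combine an intermediate cap on defiers with drop-out. If drop-out is known to follow a restricted mechanism, our bounds stay valid but may not be tight. Finally, the results concern true probabilities, and confidence intervals must account for the maxima and positive parts in the formulas.

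\section*{Supplementary material}

We use the following standard fact (Schrijver, 1986, Chapter 19). A feasible transportation problem with integer costs, possibly with forbidden pairs, has an integer optimal dual solution, and its primal and dual values agree. We also use that every admissible multiset $\C$ satisfies
\begin{equation}\label{adm}
\#\{q\in\C:j\le q\le i\}\le g(i,j).
\end{equation}

\subsection*{Two lemmas}

\begin{lemma}\label{steps}
Let $u$ and $v$ be integer vectors with $u(i)+v(j)\le g(i,j)$ for all $i,j$. There are an integer $\kappa$ and an admissible multiset $\C$ such that
\[
u(i)\le\kappa+\#\{q\in\C:q\le i\},\qquad v(j)\le-\kappa-\#\{q\in\C:q<j\}.
\]
\end{lemma}

\begin{proof}
Put $u^*(i)=\min_j\{g(i,j)-v(j)\}\ge u(i)$ and $v^*(j)=\max_i\{u^*(i)-g(i,j)\}\le-v(j)$. Since $g$ is nondecreasing in $i$ and lies in $[0,m]$, $u^*$ is nondecreasing and $u^*(n)-u^*(0)\le m$. Treating $i\le j$ and $i>j$ separately in the maximum gives $v^*(j)\le u^*(j)$. The definition of $v^*$ also gives
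\[
u^*(k)\le v^*(k+1),\qquad u^*(k)-v^*(k)\le t,\qquad u^*(n)-v^*(0)\le m .
\]
Take $\kappa=v^*(0)$. Give the cut $k$ multiplicity $u^*(k)-v^*(k)$, and the cut $k+\frac12$ multiplicity $v^*(k+1)-u^*(k)$. This multiset is admissible, and the two right-hand sides in the lemma equal $u^*(i)$ and $-v^*(j)$.
\end{proof}

For $(t,m)=(0,1)$, $(1,1)$ and $(1,2)$, the next lemma is due to Lu et al.\ (2018, 2020).

\begin{lemma}\label{rct}
If $\mu,\nu\ge0$ and $|\mu|=|\nu|$, the least integral of $g$ over couplings of $\mu$ and $\nu$ is the maximum of $\sum_{q\in\C}\{\mu(\ge q)-\nu(>q)\}$ over admissible $\C$.
\end{lemma}

\begin{proof}
Any coupling gives $\{(i,j):j\le q\le i\}$ mass at least $\mu(\ge q)-\nu(>q)$, so \eqref{adm} gives one inequality. For the other, apply Lemma \ref{steps} to an integer optimal dual solution and integrate against $\mu$ and $\nu$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

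The \emph{state} of a subject in arm $z$ is $(x,y)$ if $O(z)=1$, $X(z)=x$ and $Y(x)=y$. It is $*$ if $O(z)=0$.

\medskip\noindent\emph{Validity.}
Fix a compatible law and consider the following disjoint sets of subjects.
\begin{itemize}
\item Those in state $(0,i)$ in both arms have mass $e(i)$. Those in state $(1,j)$ in both arms have mass $e'(j)$.
\item Group $G_z$ is recorded untreated in arm $z$ and recorded treated in arm $1-z$. Its unnormalized laws of $Y(0)$ and $Y(1)$ are $\mu_z$ and $\nu_z$.
\item Those in state $(0,i)$ in arm $z$ and $*$ in the other arm have mass $f_z(i)$. Those in state $(1,j)$ in arm $1-z$ and $*$ in the other arm have mass $h_z(j)$.
\end{itemize}
Then
\[
a_z=e+\mu_z+f_z,\qquad b_{1-z}=e'+\nu_z+h_z,\qquad |f_z|+|h_{1-z}|\le w_{1-z}.
\]
We have $e\le\min(a_0,a_1)$ and $e'\le\min(b_0,b_1)$. Put $\xi=\alpha-e(n)\ge0$ and $\eta=\beta-e'(0)\ge0$. Since $r_z=a_z-\min(a_0,a_1)$ and $s_z=b_{1-z}-\min(b_0,b_1)$, every cut satisfies
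\begin{equation}\label{tails}
r_z(\ge q)\le\mu_z(\ge q)+f_z(\ge q)-\xi,\qquad s_z(\le q)\le\nu_z(\le q)+h_z(\le q)-\eta .
\end{equation}
Let $\pi_z(q)=\pr\{G_z,\,Y(1)\le q\le Y(0)\}$. This is at least $\mu_z(\ge q)-\nu_z(>q)=\nu_z(\le q)-\mu_z(<q)$. Therefore
\[
A_z(q)\le\pi_z(q)+f_z(\ge q)-\xi,\qquad B_z(q)\le\pi_z(q)+h_z(\le q)-\eta .
\]
Sum these over a selection. Each $\C_z$ contains each of the cuts $n$ and $0$ at most $t$ times, so
\[
S(\sigma)\le\sum_z\Big\{\sum_{q\in\C_z}\pi_z(q)+tf_z(n)+th_z(0)+P'_z|f_z|+Q'_z|h_z|\Big\}-P\xi-Q\eta .
\]
Now
\[
P'_z|f_z|+Q'_{1-z}|h_{1-z}|\le w_{1-z}\max(P'_z,Q'_{1-z}),
\]
while $\alpha\min(P,t)-P\xi\le te(n)$ and $\beta\min(Q,t)-Q\eta\le te'(0)$. Hence
\[
V(\sigma)\le\sum_z\sum_{q\in\C_z}\pi_z(q)+t\Big[e(n)+e'(0)+\sum_z\{f_z(n)+h_z(0)\}\Big].
\]
By \eqref{adm}, the first term is at most the loss incurred on $G_0\cup G_1$. The second counts other subjects, each with $Y(0)=n$ or $Y(1)=0$ and so with loss at least $t$. Thus $V(\sigma)\le L_{t,m}$.

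\medskip\noindent\emph{Tightness, step 1: a transportation problem.}
Couple the observed laws of the state in the two arms, forbidding the pairs $(x,y),(x,y')$ with $y\ne y'$. Complete each pair by setting an unrecorded $Y(0)$ to $0$ and an unrecorded $Y(1)$ to $n$, and let its cost be the resulting value of $g$. This completion minimizes $g$. Drawing the treatments of drop-outs from their observed conditional laws turns any such coupling into a compatible law. Conversely, every compatible law induces a coupling whose cost is at most $L_{t,m}$. So the least value of $L_{t,m}$ is the least cost.

Take an integer optimal dual solution, with values $u_z(i)$, $v_z(j)$ and $\omega_z$ on the states $(0,i)$, $(1,j)$ and $*$ of arm $z$. The least cost equals
\begin{equation}\label{dual}
\sum_z\Big\{\sum_iu_z(i)a_z(i)+\sum_jv_z(j)b_z(j)+\omega_zw_z\Big\}.
\end{equation}
The dual constraints for pairs with the same treatment are
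\begin{equation}\label{same}
u_0(i)+u_1(i)\le t\,1(i=n),\qquad v_0(j)+v_1(j)\le t\,1(j=0).
\end{equation}
Let $\tilde u_z$ equal $u_z$ except that $\tilde u_z(0)=\max\{u_z(0),\omega_z\}$. Let $\tilde v_z$ equal $v_z$ except that $\tilde v_z(n)=\max\{v_z(n),\omega_z\}$. The remaining dual constraints say exactly that $\tilde u_z(i)+\tilde v_{1-z}(j)\le g(i,j)$ for all $i,j,z$. Lemma \ref{steps}, applied to $(\tilde u_z,\tilde v_{1-z})$, gives $\kappa_z$ and $\C_z$.

\medskip\noindent\emph{Step 2: labels.}
Let $c=-\kappa_0-\kappa_1$. If $c<0$, add $|c|$ auxiliary cuts at $-\frac12$ to $\C_0$ and lower $\kappa_0$ by $|c|$, so that $c$ becomes $0$. If $c$ exceeds the total number of cuts, add auxiliary cuts at $n+\frac12$ to $\C_0$ until the two are equal. Neither operation changes the bounds of Lemma \ref{steps}.

Pool the two multisets, label the $c$ smallest elements $B$, and label the rest $A$. Then no $B$-cut exceeds any $A$-cut.

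Adding an integer to all dual values of arm $0$ and subtracting it from those of arm $1$ preserves the constraints and \eqref{dual}. It shifts $\kappa_0$ and $\kappa_1$ in opposite directions. So we may assume that $-\kappa_z$ is the number of $B$-cuts in $\C_z$, for both $z$. Writing $\#^A_z$ and $\#^B_z$ for counts of labelled cuts in $\C_z$, we obtain
\begin{equation}\label{pot}
\tilde u_z(i)\le\#^A_z(\le i)-\#^B_z(>i),\qquad \tilde v_{1-z}(j)\le\#^B_z(\ge j)-\#^A_z(<j).
\end{equation}

\noindent\emph{Step 3: comparison with $V$.}
We claim that at each level $i$,
\begin{equation}\label{level}
\sum_zu_z(i)a_z(i)\le\sum_z\{\#^A_z(\le i)\,r_z(i)-\#^B_z(>i)\,a_z(i)\}+1(i=n)\,\alpha\min(P,t).
\end{equation}
If no $A$-cut is at most $i$, this follows directly from \eqref{pot}. Otherwise no $B$-cut exceeds $i$. In that case write the left side as
\[
\sum_zu_z(i)r_z(i)+\{u_0(i)+u_1(i)\}\min\{a_0(i),a_1(i)\}.
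\]
By \eqref{pot}, $u_z(i)\le\#^A_z(\le i)$. By \eqref{same} and \eqref{pot}, $u_0(i)+u_1(i)\le1(i=n)\min(P,t)$. This proves \eqref{level}. Splitting in the same way on whether some $B$-cut is at least $j$ gives
\[
\sum_zv_z(j)b_z(j)\le\sum_z\{\#^B_z(\ge j)\,s_z(j)-\#^A_z(<j)\,b_{1-z}(j)\}+1(j=0)\,\beta\min(Q,t).
\]
Summed over the levels, the two right-hand sides total $S(\sigma)+\alpha\min(P,t)+\beta\min(Q,t)$.

Since $\omega_z\le\tilde u_z(0)$ and $\omega_z\le\tilde v_z(n)$, \eqref{pot} also gives
\[
\omega_z\le\#^A_z(\le0)-Q'_z,\qquad \omega_z\le\#^B_{1-z}(\ge n)-P'_{1-z}.
\]
If some $A$-cut is at most $0$, then so is every $B$-cut; thus $Q'_z=0$ and the second inequality reads $\omega_z\le-P'_{1-z}$. If some $B$-cut is at least $n$, then likewise $P'_{1-z}=0$ and $\omega_z\le-Q'_z$. Otherwise both counts in the display vanish. In every case $\omega_z\le-\max(P'_{1-z},Q'_z)$. Hence \eqref{dual} is at most $V(\sigma)$, where $\sigma$ may still contain auxiliary cuts.

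\medskip\noindent\emph{Step 4: removing auxiliary cuts.}
If cuts at $-\frac12$ were added, all labels are $A$. Apart from the term in $\alpha$, each such cut contributes
\[
A_0(-\tfrac12)-w_1=\sum_i\max\{a_0(i),a_1(i)\}-1\le0 .
\]
This is the instrumental inequality of Pearl (1995), which holds because $a_z(i)\le\pr\{Y(0)=i\}$. Delete these cuts. If now $P<t$, add $A$-cuts at $n$ to $\C_0$ until $P=t$. They have value $r_0(n)\ge0$, do not change $P'_0$, and leave $\C_0$ admissible. Thus $V$ has not decreased.

If cuts at $n+\frac12$ were added, all labels are $B$, and each such cut contributes $\sum_j\max\{b_0(j),b_1(j)\}-1\le0$ apart from the term in $\beta$. Delete them, and add $B$-cuts at $0$ if $Q<t$. In all cases \eqref{dual} is at most $V(\sigma)$ for a genuine selection. \qed

\subsection*{Proofs of Results \ref{psitheta}--\ref{joint}}

For $(t,m)=(0,1)$, each $\C_z$ is empty or is a single half-integer. Listing the labels gives $\Lambda_{0,1}$.

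Let $t=1$ and $m\le2$. Moving a half-integer cut to either adjacent integer does not decrease $A_z$ or $B_z$, and does not increase $P'_z$ or $Q'_z$. At least one adjacent integer is unused in $\C_z$. If $\C_z$ has fewer than $m$ elements, we can add an $A$-cut at $n$ or a $B$-cut at $0$ without decreasing $V$. So each $\C_z$ may be taken to consist of $m$ distinct levels. This gives $\Lambda_{1,1}$ and the first description of $\Lambda_{1,2}$.

Apart from its value, a cut affects $V$ only through $z$, its label, and whether it is an $A$-cut at $n$ or a $B$-cut at $0$. For $m=2$ it suffices to keep the two best cuts in each of these classes, which takes $O(K)$ operations.

Put $o=\min(a_0,a_1)$ and $o'=\min(b_0,b_1)$. Then
\begin{equation}\label{diff}
A_z(q)-B_z(q)=|r_z|-|s_z|+o(<q)-o'(>q).
\end{equation}
With complete follow-up this is nondecreasing in $q$ and does not depend on $z$. So, for given cuts and given $P$, it is best to put the labels $B$ on the smallest cuts. This gives the last formula of Result \ref{phi}.

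For Result \ref{joint}, the completion in step 1 maximizes $\theta$ and $\psi$ together. The set in question is therefore $\Pi-[0,\infty)^2$, where the polygon $\Pi$ is a linear image of the transportation polytope. This set is cut out by its supporting inequalities with normals $(1,0)$, $(0,1)$ and the nonnegative normals of the edges of $\Pi$.

Each edge of $\Pi$ is parallel to the image of an edge of the polytope. The latter has the direction of a cycle with alternating entries $\pm1$, with at most $2K+1$ entries of each sign. Its image has integer coordinates of absolute value at most $2K+1$. So normals $(t,m-t)$ with $m\le4K+2$ suffice, and Theorem \ref{main} gives the right-hand sides. \qed

\subsection*{Proof of Theorem \ref{cap}}

\emph{Validity.}
Here $f_z=h_z=0$ and $\pr(G_z)\le\delta_z$. By \eqref{tails},
\[
C_z(q)\le\mu_z(\ge q)+\nu_z(\le q)-\pr(G_z)-\xi-\eta\le\pi_z(q)-\xi-\eta .
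\]
The validity argument for Theorem \ref{main} now applies unchanged.

\medskip\noindent\emph{A family of compatible laws.}
Now let $\xi\in[0,\alpha]$ and $\eta\in[0,\beta]$ be parameters satisfying
\begin{equation}\label{feas}
|r_1|+\xi\le\min(\delta,|b_0|),\qquad |s_1|+\eta\le\min(\delta,|a_1|).
\end{equation}
These conditions hold at $\xi=\eta=0$, since in any compatible law the proportion of defiers lies between $\max(|r_1|,|s_1|)$ and $\min(\delta,|a_1|,|b_0|)$. We construct a compatible law with
\begin{equation}\label{F}
L_{t,m}\le F(\xi,\eta)=t(\alpha+\beta-\xi-\eta)+\max_\sigma\{S(\sigma)+P\xi+Q\eta\}.
\end{equation}
Define
\begin{gather*}
\lambda(q)=|r_1|+\xi+o(<q)\le|a_1|,\qquad \lambda'(q)=|s_1|+\eta+o'(>q)\le|b_0|,\\
R_z(q)=r_z(\ge q)+s_z(\le q)+\xi+\eta+\delta-\delta_z .
\end{gather*}
Since $|r_z|-|r_1|=|s_z|-|s_1|=\delta_z-\delta$,
\begin{equation}\label{three}
A_z+\xi=R_z-\lambda',\qquad B_z+\eta=R_z-\lambda,\qquad C_z+\xi+\eta=R_z-\delta .
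\end{equation}
The proportion of defiers will be
\[
d=\max\Big[|r_1|+\xi,\ |s_1|+\eta,\ \max_q\min\{\lambda(q),\lambda'(q),\delta\}\Big].
\]
By \eqref{feas}, $d\le\min(\delta,|a_1|,|b_0|)$. Because $\lambda$ is nondecreasing and $\lambda'$ is nonincreasing, every cut satisfies
\begin{equation}\label{between}
\min\{\lambda(q),\lambda'(q),\delta\}\le d\le\max\{\lambda(q),\lambda'(q)\}.
\end{equation}

We trim the overlaps $o$ and $o'$, in the manner of Horowitz and Manski (1995). Form $x\le o$ by taking mass $\xi$ at level $n$ and then the lowest $d-|r_1|-\xi$ of the remaining mass. Form $y\le o'$ by taking mass $\eta$ at level $0$ and then the highest $d-|s_1|-\eta$ of the remaining mass.

Give the never-takers the law $o-x$ for $Y(0)$, and $Y(1)=n$. Give the always-takers the law $o'-y$ for $Y(1)$, and $Y(0)=0$. Their total loss is at most $t(\alpha-\xi)+t(\beta-\eta)$. Give $G_z$ the marginals $\mu_z=r_z+x$ and $\nu_z=s_z+y$, both of mass $d+\delta_z-\delta$. This reproduces the observed law, and
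\begin{align*}
\mu_z(\ge q)-\nu_z(>q)&=R_z(q)-d+\{d-\lambda(q)\}_++\{d-\lambda'(q)\}_+\\
&\le R_z(q)-\min\{\lambda(q),\lambda'(q),\delta\}
\end{align*}
by \eqref{between}. The last expression is the largest of the three quantities in \eqref{three}. Coupling each $G_z$ by Lemma \ref{rct} proves \eqref{F}.

\medskip\noindent\emph{Choice of $\xi$ and $\eta$.}
It remains to find parameters satisfying \eqref{feas} with $F(\xi,\eta)=V(\sigma)$ for some $\sigma$. An $A$-cut at $n$ has nonnegative value, so the maximum in \eqref{F} may be restricted to selections with at least $t$ cuts in each $\C_z$. These have $P+Q\ge2t$. Call a maximizer among them \emph{optimal}.

For each $z$, make $t$ slots for each integer cut, $m$ slots for each half-integer cut, and $m-t$ empty slots of value zero. The optimal selections are obtained by giving each nonempty slot a best label in \eqref{three} and choosing $m$ best slots for each $z$. Any two are therefore joined by a path of optimal selections in which each step changes one slot or one label. A step changes each of $P$ and $Q$ by at most one.

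If some selection optimal at $(0,0)$ has $P\ge t$ and $Q\ge t$, then $F(0,0)=V(\sigma)$ and we are done. Otherwise each has $P<t<Q$ or $Q<t<P$. One step cannot pass from one kind to the other, so all are of the same kind. The substitution $(Z,X,Y)\mapsto(1-Z,1-X,n-Y)$ exchanges $A$ with $B$ and preserves the problem, so we may assume $P<t<Q$.

Keep $\eta=0$. Let $\xi$ be the least value in $[0,\alpha]$ at which some optimal selection has $P\ge t$, or let $\xi=\alpha$ if there is none. By continuity, some $\sigma'$ with $P<t$ is optimal at $(\xi,0)$. There are two cases.
\begin{itemize}
\item If no optimal selection has $P\ge t$, then $\xi=\alpha$ and $F(\alpha,0)=S(\sigma')+P\alpha+t\beta=V(\sigma')$.
\item Otherwise a path from $\sigma'$ passes through an optimal $\sigma$ with $P=t$, and hence $Q\ge t$. Then $F(\xi,0)=S(\sigma)+t(\alpha+\beta)=V(\sigma)$.
\end{itemize}
Finally, $\sigma'$ contains a cut $q$ labelled $B$, and this label is best in \eqref{three}. Thus
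\[
|r_1|+\xi\le\lambda(q)\le\min\{\delta,\lambda'(q)\}\le\min(\delta,|b_0|),
\]
so \eqref{feas} holds. \qed

\subsection*{Proof of Theorem \ref{count}}

\emph{Upper bound.}
By Result \ref{phi} and \eqref{diff}, it suffices to use selections of four integer cuts in which no $B$-cut exceeds an $A$-cut. Let $k$ be the largest $B$-cut, or $-1$ if there is none. Let $l$ be the smallest $A$-cut, or $K$ if there is none.

Then $V(\sigma)$ is a linear form plus nonnegative multiples of $|a_0(i)-a_1(i)|$ for $i\ge l$ and of $|b_0(j)-b_1(j)|$ for $j\le k$. This includes the end levels, where the multiples are $(P-1)/2$ and $(Q-1)/2$. So $V(\sigma)$ is a maximum of at most $2^{K+1-(l-k)}$ linear forms. There are $O(K^3)$ selections for each value of $l-k\ge0$, and summing over $l-k$ gives $O(K^32^K)$.

\medskip\noindent\emph{Lower bound.}
Choose levels $0<k_0<k_1<l_1<l_0<n$ with $l_1=k_1+1$. There are $\binom{K-3}{3}$ choices. For small $\epsilon>0$, put never-taker mass $\epsilon(K-l_1)$ at each level of $Y(0)$ and always-taker mass $\epsilon l_1$ at each level of $Y(1)$. Divide the remaining mass into four equal parts $\tau$, given to subjects of $G_z$ with $Y(0)=Y(1)=k_z$ or $Y(0)=Y(1)=l_z$, for $z=0,1$. At integer cuts,
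\[
A_z(q)=\tau\,1(q\in\{k_z,l_z\})+O(\epsilon),\qquad A_z(q)-B_z(q)=\epsilon\{K(q-l_1)+l_1\}.
\]
The last quantity is negative for $q\le k_1$ and positive for $q\ge l_1$. Among the selections of Result \ref{phi}, the unique maximizer $\sigma$ therefore has $B$-cuts $k_z$ and $A$-cuts $l_z$.

All observed cells are positive, and $\max(|r_1|,|s_1|)<\min(|a_1|,|b_0|)$. So the model allows every nearby observed law, by the construction in the preceding proof with $\delta=1$ and $\xi=\eta=0$. On a neighbourhood, $\Lambda_{1,2}=V(\sigma)$. There it is a linear form plus positive multiples of $K-4$ absolute values: $|a_0(i)-a_1(i)|$ for $i>l_1$, $i\ne l_0$, and $|b_0(j)-b_1(j)|$ for $j<k_1$, $j\ne k_0$. These differences vanish at our law and can be varied independently. This gives $2^{K-4}$ distinct linear pieces, each valid on an open set.

A piece, written as a linear form in the cells, is unique up to a multiple of the difference between the two arm totals. So the sum of the coefficients of $a_0(i)$ and $a_1(i)$ is well defined, as is the sum for $b_0(j)$ and $b_1(j)$. For $i<n$ and $j>0$, these sums are minus the number of $B$-cuts above $i$ and minus the number of $A$-cuts below $j$. They determine the four levels, so different choices give different pieces. Any finite list of affine functions representing the bound must contain a term for every piece. \qed

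\subsection*{Proof of Theorem \ref{nodef}}

\emph{Validity.}
Without defiers, those recorded untreated in arm $1$ and those recorded treated in arm $0$ are disjoint sets. Their loss is at least $t\{a_1(n)+b_0(0)\}$. The remaining set $E$ has probability $\rho$.

A subject in state $(0,i)$ in arm $0$ lies in $E$ unless the state in arm $1$ is also $(0,i)$. Hence $\pr\{E,Y(0)=i\}\ge r_0(i)$, and similarly $\pr\{E,Y(1)=j\}\ge s_0(j)$. It follows that $\pr\{E,Y(1)\le q\le Y(0)\}\ge\Delta(q)$ at every cut, and \eqref{adm} gives the first term.

For the second term, consider the events of having state $(0,n)$ in some arm and of having state $(1,0)$ in some arm. Their probabilities are at least $\max_za_z(n)$ and $\max_zb_z(0)$. The loss is at least $t$ on each and equals $m$ on their intersection. The intersection contains only compliers, so it has probability at most $\gamma$.

\medskip\noindent\emph{Tightness.}
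Let $w_{x\cdot z}=\pr(X=x,O=0\mid Z=z)$. Compatibility implies $\gamma\ge0$, $|r_1|\le w_{0\cdot0}$ and $|s_1|\le w_{1\cdot1}$. We couple the arms as in step 1, now keeping track of the treatments of drop-outs.

Pair the overlaps $o$ and $o'$ with themselves. Pair the mass $r_1$ in arm $1$ with untreated drop-outs of arm $0$, and the mass $s_1$ in arm $0$ with treated drop-outs of arm $1$. This creates no defiers and costs $t\{a_1(n)+b_0(0)\}$.

Arm $0$ now retains $r_0$ and drop-outs of mass $w_0-|r_1|$. Arm $1$ retains $s_0$ and drop-outs of mass $w_1-|s_1|$. Both totals equal $\rho$. Place these drop-outs at level $0$ in arm $0$ and at level $n$ in arm $1$. The resulting vectors $\mu$ and $\nu$ satisfy $\mu(\ge q)-\nu(>q)=\Delta(q)$. Lemma \ref{rct} gives a pairing of them that brings the total cost to the first term.

A defier can arise only if a treated drop-out of arm $0$ is paired with an untreated drop-out of arm $1$. Let $H$ be the mass of those pairs in the second pairing that have both members recorded. Assign the treated drop-outs of arm $0$ first to the recorded partners available to drop-outs, which have mass $|s_0|-H$. The rest can be assigned to treated drop-outs of arm $1$ provided that
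\[
w_{1\cdot0}-(|s_0|-H)\le w_{1\cdot1}-|s_1|,
\]
that is, provided that $H\le\gamma$. In that case the first term is attained.

Suppose that $H>\gamma$. The mass of pairs of two drop-outs is
\[
w_0-|r_1|-|s_0|+H=(H-\gamma)+(w_{0\cdot0}-|r_1|)+(w_{1\cdot1}-|s_1|)\ge H-\gamma .
\]
Exchange partners between mass $H-\gamma$ of these pairs and the same mass of fully recorded pairs. This reduces $H$ to $\gamma$, so that defiers can be avoided. It changes the cost of a recorded pair $(i,j)$ from $g(i,j)$ to $g(i,n)+g(0,j)$, which is an increase only if $(i,j)=(n,0)$ and $m<2t$.

Use the pairs $(n,0)$ last. If no cost increases, the first term is attained. Otherwise $m<2t$, and all the remaining fully recorded pairs are $(n,0)$. The total cost is then
\[
t\{a_1(n)+b_0(0)+r_0(n)+s_0(0)\}-(2t-m)\gamma,
\]
which is the second term. \qed

\subsection*{Proof of Theorem \ref{multi}}

\emph{Validity.}
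Regarding those who take other treatments as drop-outs shows that $\Lambda_{t,m}$ is valid. Let $E_z$ be the event of having state $(0,n)$ or $(1,0)$ in arm $z$. The loss is at least $t$ on $E_0\cup E_1$. For $x\ge2$, the event of being recorded with treatment $x$ in some arm has probability at least $\sum_y\max_zp_{xy\cdot z}$, and it is disjoint from $E_0\cap E_1$. Hence $\pr(E_0\cup E_1)\ge\Gamma$.

\medskip\noindent\emph{Tightness.}
Add the states $(x,y)$, $x\ge2$, to the transportation problem of step 1, and take an integer optimal dual solution. Let $\Omega_z$ be its largest value in arm $z$ over $*$ and the new states. If $\Omega_0+\Omega_1\le0$, raise all these values to $\Omega_z$. This gives a feasible dual solution of the problem in Theorem \ref{main}, so the optimum is at most $\Lambda_{t,m}$.

Otherwise $\epsilon=\Omega_0+\Omega_1\ge1\ge t$. The two maximizing states must form a forbidden pair, so they share a treatment $x\ge2$. Shift the dual values so that $\Omega_0=\epsilon$ and $\Omega_1=0$.

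Every state not of the form $(x,y)$ may be paired with either maximizer. The cost is $t$ for the states $(0,n)$ and $(1,0)$, and zero for the rest. The dual value of such a state is therefore at most this cost in arm $0$, and at most this cost minus $\epsilon$ in arm $1$. The two dual values of a state $(x,y)$ are at most $\epsilon$ and $0$, and their sum is at most $0$. So that state contributes at most $\epsilon(p_{xy\cdot0}-p_{xy\cdot1})_+$. Summing, the optimum is at most
\[
t\{a_0(n)+a_1(n)+b_0(0)+b_1(0)\}-\epsilon\Big(1-\sum_y\max_zp_{xy\cdot z}\Big).
\]
The last bracket is nonnegative and $\epsilon\ge t$, so this is at most $t\Gamma$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{J. Am. Statist. Assoc.} 92, 1171--1176.
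\item Boushehrian, A., Badri, M. R., Akbari, S. and Kiyavash, N. (2026). Fundamental limits and optimal methods for sharp analytical causal bounds in instrumental variable models. arXiv:2604.12802.
\item Duarte, G., Finkelstein, N., Knox, D., Mummolo, J. and Shpitser, I. (2024). An automated approach to causal inference in discrete settings. \emph{J. Am. Statist. Assoc.} 119, 1778--1793.
\item Gabriel, E. E., Sachs, M. C. and Jensen, A. K. (2024). Sharp symbolic nonparametric bounds for measures of benefit in observational and imperfect randomized studies with ordinal outcomes. \emph{Biometrika} 111, 1429--1436. arXiv:2305.10555.
\item Gabriel, E. E., Sj\"olander, A. and Sachs, M. C. (2023). Nonparametric bounds for causal effects in imperfect randomized experiments. \emph{J. Am. Statist. Assoc.} 118, 684--692.
\item Horowitz, J. L. and Manski, C. F. (1995). Identification and robustness with contaminated and corrupted data. \emph{Econometrica} 63, 281--302.
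\item Huang, E. J., Fang, E. X., Hanley, D. F. and Rosenblum, M. (2017). Inequality in treatment benefits: can we determine if a new treatment benefits the many or the few? \emph{Biostatistics} 18, 308--324.
\item Kamat, V. (2018). On the identifying content of instrument monotonicity. arXiv:1807.01661.
\item Kitagawa, T. (2021). The identification region of the potential outcome distributions under instrument independence. \emph{J. Econometrics} 225, 231--253.
\item Lu, J., Ding, P. and Dasgupta, T. (2018). Treatment effects on ordinal outcomes: causal estimands and sharp bounds. \emph{J. Educ. Behav. Statist.} 43, 540--567.
\item Lu, J., Zhang, Y. and Ding, P. (2020). Sharp bounds on the relative treatment effect for ordinal outcomes. \emph{Biometrics} 76, 664--669.
\item Mandel, M. and Rodan, D. (2026). Bounding causal effects for ordinal outcomes under positive dependence. arXiv:2606.15754.
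\item Noack, C. (2021). Sensitivity of LATE estimates to violations of the monotonicity assumption. arXiv:2106.06421.
\item Pearl, J. (1995). On the testability of causal models with latent and instrumental variables. In \emph{Proc. 11th Conf. Uncertainty in Artificial Intelligence}, 435--443.
\item Richardson, T. S. and Robins, J. M. (2010). Analysis of the binary instrumental variable model. In \emph{Heuristics, Probability and Causality: A Tribute to Judea Pearl}, Chapter 25. College Publications.
\item Russell, T. M. (2021). Sharp bounds on functionals of the joint distribution in the analysis of treatment effects. \emph{J. Bus. Econ. Statist.} 39, 532--546.
\item Sachs, M. C., Jonzon, G., Sj\"olander, A. and Gabriel, E. E. (2023). A general method for deriving tight symbolic bounds on causal effects. \emph{J. Comput. Graph. Statist.} 32, 567--576.
\item Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley.
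\item Song, Y., Guo, F. R., Chan, K. C. G. and Richardson, T. S. (2024). The categorical instrumental variable model: characterization, partial identification, and statistical inference. arXiv:2405.09510.
\end{list}

\end{document}
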